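\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\htp}{\simeq}
\newcommand{\iso}{\cong}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}

\newcommand{\Coh}{\mathfrak{Coh}}
\newcommand{\Fuk}{\mathfrak{Fuk}}
\newcommand{\Tw}{\mathit{Tw}}
\newcommand{\End}{\mathcal{E}\mathit{nd}}

\begin{document}
\title[Lefschetz fibrations and projective bundles]
{Lefschetz fibrations and projective bundles, \\
with a short proof of Local Mirror Symmetry}
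\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Take a smooth toric del Pezzo surface $Y$. Write $K_Y$ for the total space of
the canonical bundle, and $D^b_Y(\Coh(K_Y))$ for the derived category of bounded
complexes of coherent sheaves on it which are acyclic away from the
zero-section. The mirror of $Y$ is a Laurent polynomial $p(x) = \sum_v c_v x^v$,
where $v$ runs over the primitive generators of the rays of the fan, and
$c_v \in \C^*$. Any regular value $z$ of $p$ determines an affine threefold
\begin{equation}
H = \{y_1y_2 + p(x) = z\} \subset (\C^*)^2 \times \C^2,
\end{equation}
to which we restrict the flat K{\"a}hler metric in the coordinates $(\log x,y)$.
Let $\Fuk(H)$ be the Fukaya category, over $\C$, of closed exact graded
$\mathit{Spin}$ Lagrangian submanifolds. Derived categories of
$A_\infty$-categories are formed with twisted complexes, $D = H^0\Tw$. We give a
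short proof of the following result.

\begin{theorem}[\protect{Seidel \cite[Theorem 1.1]{suspension}}] \label{th:main}
The triangulated category $D^b_Y(\Coh(K_Y))$ embeds fully and faithfully into
$D(\Fuk(H))$.
\end{theorem}

The idea is to compactify $K_Y$ to a $\C P^1$-bundle $\bar{K} \rightarrow Y$,
and to show that the Lefschetz fibration $y_1+y_2: H \rightarrow \C$ is mirror
to $\bar{K}$ (Theorem \ref{th:bundle}). A strong exceptional collection on $Y$,
with endomorphism algebra $A$, appears twice on $\bar{K}$. It also appears twice
among the vanishing cycles of $y_1+y_2$. Either side is therefore governed by a
triangular dg algebra, and both turn out to be quasi-isomorphic to
\begin{equation} \label{eq:lambda}
\Lambda = \begin{pmatrix} A & A \oplus A^\vee[-2] \\ 0 & A \end{pmatrix}.
\end{equation}
The reason is the same on both sides: the corner is a direct sum of two
bimodules, each with cohomology in a single degree. Cones from the first copy of
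the collection to the second are sheaves on the zero-section on one side, and
Lagrangian spheres on the other. This gives Theorem \ref{th:main}.

The original proof computes the $A_\infty$-algebra of those spheres as an
iterated algebraic suspension, and recognizes it as a trivial extension by
$A_\infty$-bimodule arguments. It identifies the extension through a cochain
level Calabi-Yau property of Fukaya categories \cite{fukaya}, and then appeals
to the theorem of Segal \cite{segal} and Ballard \cite{ballard} about sheaves on
$K_Y$. Here the algebra of the spheres is never computed, duality is used only
on cohomology, and the Segal-Ballard theorem is not needed. Two external inputs
are shared with \cite{suspension}: mirror symmetry for $Y$ itself (Theorem
\ref{th:del-pezzo}), and the description of matching cycles as cones (Theorem
\ref{th:matching}). The doubling of vanishing cycles, the algebra $\B^\sigma$,
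and its splitting as a bimodule are also ideas from \cite{suspension}; we prove
what we use of them. Since our argument relies on a strong exceptional
collection, it does not recover \cite[Corollary 6.5]{suspension} for arbitrary
Lefschetz fibrations.

Proving formality by truncation is an old device \cite[Section 5.3]{deligne},
and describing Floer cohomology through a tilting algebra and its dual is
familiar from \cite{lekili-ueda}. Fang, Sun and Zhou \cite{fang-sun-zhou} have
recently obtained a microlocal version of local mirror symmetry for all toric
Fano orbifolds; they do not claim a comparison with Fukaya categories.

\section{Triangular algebras\label{sec:algebra}}

We regard a dg category with $m$ ordered objects as a dg algebra over
$R = \C e_1 \oplus \cdots \oplus \C e_m$, with $e_j(\cdots)e_i$ consisting of
the morphisms from the $i$-th object to the $j$-th. The symbol $\htp$ stands for
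quasi-isomorphism, respecting the numbering of the objects.

Given such an algebra $\A$, and a dg bimodule $\N$ which contains $\A$ as a
sub-bimodule, set
\begin{equation}
\T(\A,\N) = \begin{pmatrix} \A & \N \\ 0 & \A \end{pmatrix}.
\end{equation}
This is a dg category with objects $P_1,\dots,P_m,Q_1,\dots,Q_m$, in which $\N$
provides the morphisms from the $P$'s to the $Q$'s. The elements $e_i \in \N$
define twisted complexes
\begin{equation}
S_i = \mathit{Cone}(e_i: P_i \rightarrow Q_i).
\end{equation}
All quasi-isomorphisms between triangular algebras that occur below preserve the
cohomology classes of these morphisms, and hence the $S_i$.

\begin{lemma} \label{th:formal}
Suppose that $H^*(\A) = A$ lies in degree $0$, and that $\M$ is a dg bimodule
whose cohomology $H^*(\M) = M[-2]$ lies in degree $2$. Then
$\T(\A,\A \oplus \M) \htp \T(A,A \oplus M[-2])$.
\end{lemma}

\begin{proof}
Let $\tau_{\leq k}$ denote the subcomplex spanned by the cochains of degree $<k$
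and the cocycles of degree $k$. Then $\tau_{\leq 0}\A$ is a dg subalgebra, and
$\tau_{\leq 2}\M$ is a bimodule over it. Inclusion and passage to cohomology
give quasi-isomorphisms
\[
(\A,\M) \longleftarrow (\tau_{\leq 0}\A,\tau_{\leq 2}\M) \longrightarrow (A,M[-2]),
\]
which respect the algebra and bimodule structures.
\end{proof}

Now let $\B$ be any dg algebra over $R$, with directed subalgebra
$\A = \B^{\rightarrow} = R \oplus \bigoplus_{i<j} e_j \B e_i$. Abbreviate
$\T(\B) = \T(\B^{\rightarrow},\B)$, and let $\B^\sigma$ be the endomorphism
algebra of the objects $S_1,\dots,S_m$ of $\Tw(\T(\B))$. An endomorphism of
degree $r$ of $\bigoplus_i S_i = \bigoplus_i (Q_i \oplus P_i[1])$ is a matrix
\[
\begin{pmatrix} a & (-1)^r b \\ 0 & (-1)^r a' \end{pmatrix},
\qquad a,a' \in \A^r, \;\; b \in \B^{r-1}.
\]
Writing it as a triple $(a,a',b)$, one has
\begin{equation} \label{eq:triples}
\begin{aligned}
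& d(a,a',b) = (da,\,da',\,a-a'-db), \\
& (a_2,a_2',b_2)(a_1,a_1',b_1) =
(a_2a_1,\,a_2'a_1',\,b_2a_1' + (-1)^{\deg(a_2)} a_2b_1).
\end{aligned}
\end{equation}

\begin{lemma} \label{th:split}
There is a dg $\A$-bimodule $\M$, quasi-isomorphic to $(\B/\A)[-1]$, such that
$\T(\B^\sigma) \htp \T(\A,\A \oplus \M)$.
\end{lemma}

\begin{proof}
By \eqref{eq:triples}, the triples $(a,a,0)$ form a dg subalgebra, which we
identify with $\A$, and the triples $(a,0,b)$ form a dg ideal $\M$. So
$\B^\sigma = \A \oplus \M$ as $\A$-bimodules. The map $(a,0,b) \mapsto [b]$ is a
bimodule surjection $\M \rightarrow (\B/\A)[-1]$. Its kernel is a shifted cone
of the identity of $\A$, hence acyclic.

In particular, $e_j \M e_i$ is acyclic for $i<j$. It follows that the inclusion
$\A \subset (\B^\sigma)^{\rightarrow}$ is a quasi-isomorphism, and therefore so
is $\T(\A,\B^\sigma) \subset \T(\B^\sigma)$.
\end{proof}

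\section{Lefschetz fibrations\label{sec:geometry}}

All varieties in this section are smooth and affine, and come with a holomorphic
volume form and a complete K{\"a}hler metric having an exhausting potential.
Hypersurfaces inherit the metric by restriction, and the volume form by taking
residues. A regular function $f$ will be called a Lefschetz fibration if its
critical points are nondegenerate, with distinct critical values, and if over
any bounded subset of $\C$, $\|df\|$ is bounded away from zero outside a compact
set. The last condition ensures that symplectic parallel transport is defined.
We use the Picard-Lefschetz theory of \cite{book} in this setting, as is done in
\cite[Section 6]{suspension} (see also \cite[Section 3]{futaki-ueda}). Vanishing
cycles are graded, and carry the $\mathit{Spin}$ structure induced from their
thimbles.

A \emph{dg model} for an ordered collection of objects of a Fukaya category is a
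dg category $\B$ quasi-isomorphic to the full subcategory which they form. One
always exists, by the Yoneda embedding. A quasi-isomorphism restricts to the
morphisms that increase the index, so $\B^{\rightarrow}$ is quasi-isomorphic to
the directed Fukaya category of the collection.

\begin{theorem}[\protect{\cite[Proposition 18.21]{book}}] \label{th:matching}
Consider a Lefschetz fibration with total space $F$, whose fibres have complex
dimension $n \geq 1$. Let $W_1,\dots,W_r$ be the vanishing cycles of a
distinguished basis of vanishing paths, and $\W$ their directed category.
Suppose that we are given some pairs $i<j$, for each of which $W_i = W_j$ and
the two thimbles fit together to a smooth Lagrangian sphere in $F$ (a matching
cycle). With suitable gradings, these spheres form a full subcategory of
$\Fuk(F)$ which is quasi-isomorphic to the full subcategory of $\Tw(\W)$ formed
by the cones of the morphisms $W_i \rightarrow W_j$ representing
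$1 \in \mathit{HF}^0(W_i,W_j) = H^0(S^n;\C)$.
\end{theorem}

Let $f: X \rightarrow \C$ be a Lefschetz fibration with $\dim_\C X \geq 2$, such
that $\|df\|$ is proper and $0$ is a regular value. Choose a distinguished basis
of vanishing paths $\gamma_1,\dots,\gamma_m: [0,1] \rightarrow \C$, starting at
$0$ and straight near their critical endpoints. Denote the thimbles by
$\Delta_i$, and let $\B$ be any dg model for the vanishing cycles
$V_i \subset f^{-1}(0)$. The function $f'(x,u) = f(x) - u^2$ on $X \times \C$
satisfies the same assumptions, and has the same critical values. Put
\begin{equation}
F = \{f(x) = u^2\} \subset X \times \C, \qquad
V_i' = \{(x,u) \in F \,:\, x \in \Delta_i\}.
\end{equation}

\begin{proposition} \label{th:doubling}
{\rm (i)} The projection $u: F \rightarrow \C$ is a Lefschetz fibration. For a
suitable basis of paths, its directed category is quasi-isomorphic to $\T(\B)$.

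{\rm (ii)} The $V_i'$ are Lagrangian spheres. With suitable gradings, they have
$\B^\sigma$ as a dg model.

{\rm (iii)} $V_i'$ is Hamiltonian isotopic to the vanishing cycle of $f'$ along
$\gamma_i$.
\end{proposition}

\begin{proof}
(i) Critical points of $u|F$ lie over those of $f$. Near them $u = \pm\sqrt{f}$,
so they are nondegenerate. The squared norm of $d(u|F)$ is
$\|df\|^2/(\|df\|^2 + 4|u|^2)$, which gives the required lower bound. The fibre
over $u$ is $f^{-1}(u^2)$. A tangent vector to $F$ is orthogonal to that fibre
exactly if its $X$-component is. Hence parallel transport along a path $\beta$
agrees with parallel transport for $f$ along $\beta^2$.

Taking square roots halves the angles between the $\gamma_i$ at the origin. So,
for suitable branches,
$(\sqrt{\gamma_1},\dots,\sqrt{\gamma_m},-\sqrt{\gamma_1},\dots,-\sqrt{\gamma_m})$
is a distinguished basis for $u|F$. Its vanishing cycles are
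$(V_1,\dots,V_m,V_1,\dots,V_m)$, and the directed category of this repeated
collection is $\T(\B)$.

(ii) The paths $\pm\sqrt{\gamma_i}$ join to form a smooth arc, and the union of
their thimbles is the smooth sphere $V_i'$. Apply Theorem \ref{th:matching}. The
cones which appear there are the $S_i$.

(iii) Moving the base point along $\gamma_i$ produces a smooth family of
Lagrangian spheres
\[
W_t = \{(x,u) \,:\, x \in \Delta_i, \; f(x) \in \gamma_i([t,1]), \;
u^2 = f(x) - \gamma_i(t)\} \subset (f')^{-1}(\gamma_i(t)),
\]
for $0 \leq t < 1$, with $W_0 = V_i'$. If $t$ is close to $1$, then
$\gamma_i([t,1])$ is a straight segment, in direction
$\lambda = \gamma_i(t) - \gamma_i(1)$. Over it, the thimbles of $f$ and $f'$ are
the unstable manifolds for the gradient flows of $\mathrm{re}(f/\lambda)$ and
$\mathrm{re}(f'/\lambda)$. The second of these is the product of the first with
the line $\{-u^2/\lambda \in \R_{\geq 0}\}$, so it meets the fibre over
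$\gamma_i(t)$ in $W_t$. Transporting the $W_t$ back to the fibre over $0$
therefore gives a Lagrangian isotopy from $V_i'$ to the vanishing cycle. It is
Hamiltonian, because the spheres are simply connected.
\end{proof}

\section{Local mirror symmetry\label{sec:mirror}}

We first check that the parameters in the definition of $H$ can be chosen at our
convenience.

\begin{lemma} \label{th:parameters}
The function $\|dp\|$ is proper. Up to exact symplectic isomorphism, compatible
with gradings, $H$ does not depend on the coefficients $c = (c_v)$ or on the
regular value $z$.
\end{lemma}

\begin{proof}
The origin is interior to the Newton polygon, so $N(x) = \max_v |x^v|$ is proper
and at least $1$. In logarithmic coordinates, $dp = \sum_v c_v x^v v$. Along a
subsequence of any sequence going to infinity, the ratios $x^v/N$ converge. The
limits are not all zero, and the $v$ with nonzero limit lie on a single edge of
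the polygon. Since $Y$ is del Pezzo, an edge contains just two of the $v$, and
they are linearly independent. Hence $\|dp\| \geq \epsilon N$ outside a compact
set, for some $\epsilon>0$, locally uniformly in $c$.

The allowed pairs $(c,z)$ form an open set whose complement lies in a proper
subvariety, so any two are joined by a path. Write $g_t = y_1y_2 + p_t(x) - z_t$
for the equations along it. Symplectic parallel transport between the
hypersurfaces $g_t^{-1}(0)$ has speed $|\partial_t g_t|/\|dg_t\|$, which is
bounded by the estimate above. By completeness, it yields the required
isomorphism.
\end{proof}

Mirror symmetry for $Y$ enters in the following form. The $E_i$ are allowed to
be complexes, and \emph{strong} means that all morphisms between them have
degree $0$.

\begin{theorem}[\protect{\cite{mutation,ako1,ako2,ueda}}] \label{th:del-pezzo}
For suitable $(c,z)$, the function $p$ is a Lefschetz fibration, and there are a
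distinguished basis of vanishing cycles $V_1,\dots,V_m \subset p^{-1}(z)$ and a
full strong exceptional collection $E_1,\dots,E_m$ in $D^b(\Coh(Y))$ with the
following property. The cohomology of the directed category of the $V_i$ is
isomorphic, as a graded algebra over $R$, to
$A = \bigoplus_{i,j} \mathit{Hom}_Y(E_i,E_j)$.
\end{theorem}

Fix these choices, and let $\B$ be a dg model for the $V_i$, with directed
subalgebra $\A$. Poincar{\'e} duality for Floer cohomology in the curve
$p^{-1}(z)$ provides a trace on $H^1(\B)$, such that
$(a,b) \mapsto \mathrm{tr}(ab)$ is a nondegenerate symmetric pairing on
$H^*(\B)$ \cite[Section 12e]{book}. For $i<j$, the group
$\mathit{HF}^*(V_i,V_j)$ lies in degree $0$, so for $i>j$ it lies in degree $1$;
for $i = j$ it is $H^*(S^1;\C)$. Thus $H^0(\B) = H^*(\A) = A$, and the pairing
identifies the $A$-bimodule $H^1(\B)$ with the linear dual $A^\vee$. In other
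words,
\begin{equation} \label{eq:quotient}
H^*(\B/\A) \iso A^\vee[-1].
\end{equation}

Next, set $f_0 = 2(p-z)$, $f_1 = f_0 - u_1^2$ and $f_2 = f_1 - u_2^2$. The
unitary substitution $y_1 = (iu_2+u_1)/\sqrt{2}$, $y_2 = (iu_2-u_1)/\sqrt{2}$
identifies $H$ with $f_2^{-1}(0)$, and makes $u_2$ a constant multiple of
$y_1+y_2$. Parts (ii) and (iii) of Proposition \ref{th:doubling}, applied to
$f_0$, say that $\B^\sigma$ is a dg model for the vanishing cycles of $f_1$. Now
apply parts (i) and (ii) to $f_1$. The outcome is:
\begin{equation} \label{eq:spheres}
\parbox{0.82\textwidth}{The directed category of $y_1+y_2: H \rightarrow \C$ is
$\T(\B^\sigma)$. There are Lagrangian spheres $L_1,\dots,L_m \subset H$ whose
full subcategory in $\Fuk(H)$ is quasi-isomorphic to that of $S_1,\dots,S_m$ in
$\Tw(\T(\B^\sigma))$.}
\end{equation}

Let $\pi: \bar{K} \rightarrow Y$ be obtained from $K_Y$ by adding a point at
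infinity to each fibre, and let $\iota: Y \rightarrow \bar{K}$ be the
zero-section.

\begin{theorem} \label{th:bundle}
There is an equivalence $D(\T(\B^\sigma)) \iso D^b(\Coh(\bar{K}))$ which takes
$S_i$ to $\iota_*E_i$.
\end{theorem}

\begin{proof}
We compare both sides with the algebra $\Lambda = \T(A,A \oplus A^\vee[-2])$
from \eqref{eq:lambda}. By \eqref{eq:quotient}, the bimodule $\M$ of Lemma
\ref{th:split} has cohomology $A^\vee[-2]$. Lemmas \ref{th:split} and
\ref{th:formal} then show that $\T(\B^\sigma) \htp \Lambda$.

On $\bar{K}$, take $P_i = \pi^*E_i(-Y)$ and $Q_i = \pi^*E_i$. A function on
$\C P^1$ with at most a simple pole at the origin has the form $a + b/t$.
Applying this fibrewise, and writing $\omega_Y$ for the canonical sheaf, we get
\begin{equation} \label{eq:push}
R\pi_*\OO(-Y) = 0, \qquad R\pi_*\OO = \OO_Y, \qquad
R\pi_*\OO(Y) = \OO_Y \oplus \omega_Y.
\end{equation}
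Represent each $E_i$ by a bounded complex of vector bundles. Put
$E = \bigoplus_i E_i$, and form the Dolbeault complexes
\[
\CC = \Omega^{0,*}(Y,\End(E)), \qquad
\KK = \Omega^{0,*}(Y,\End(E) \otimes \omega_Y).
\]
Pullback, combined with the map
$\pi^*(\OO_Y \oplus \omega_Y) \rightarrow \OO(Y)$, gives a homomorphism of dg
algebras
\[
\T(\CC,\CC \oplus \KK) \longrightarrow
\Omega^{0,*}\big(\bar{K},\End(\pi^*E \oplus \pi^*E(-Y))\big).
\]
By \eqref{eq:push} and the projection formula, this is a quasi-isomorphism in
each of the four matrix entries. We have $H^*(\CC) = A$, and Serre duality on
$Y$ gives a bimodule isomorphism $H^*(\KK) \iso A^\vee[-2]$. By Lemma
\ref{th:formal}, the dg category of the $P_i$ and $Q_i$ is therefore also
quasi-isomorphic to $\Lambda$.

This embeds $D(\Lambda)$ fully into $D^b(\Coh(\bar{K}))$. The embedding is an
equivalence, because $\pi^*D^b(\Coh(Y))$ and its twist by $\OO(-Y)$ generate the
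derived category of the $\C P^1$-bundle \cite{orlov}. Finally,
$e_i: P_i \rightarrow Q_i$ is the tensor product of $\pi^*E_i$ with the
inclusion $\OO(-Y) \rightarrow \OO$, so its cone is $\iota_*E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{th:parameters}, it is enough to treat the $(c,z)$ chosen above.
According to \eqref{eq:spheres} and Theorem \ref{th:bundle}, the full
triangulated subcategory of $D(\Fuk(H))$ generated by the $L_i$ is equivalent to
the one of $D^b(\Coh(\bar{K}))$ generated by the $\iota_*E_i$.

A coherent sheaf supported on $Y$ has a finite filtration by powers of the ideal
of $Y$, whose quotients are $\OO_Y$-modules. Since the $E_i$ generate
$D^b(\Coh(Y))$, it follows that the $\iota_*E_i$ generate
$D^b_Y(\Coh(\bar{K}))$, and that their restrictions to $K_Y$ generate
$D^b_Y(\Coh(K_Y))$. Morphisms between complexes supported on $Y$ can be computed
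in any open neighbourhood of $Y$, so restriction is an equivalence between these
two categories. Altogether,
\[
D^b_Y(\Coh(K_Y)) \iso D^b_Y(\Coh(\bar{K})) \iso
\langle L_1,\dots,L_m \rangle \subset D(\Fuk(H)). \qedhere
\]
\end{proof}

\end{document}
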